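# Convergent and Long-Horizon Koopman Solutions Near the Three-Body Libration Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper constructs Koopman Operator solutions of the Circular Restricted Three-Body Problem with proven error bounds. The skew-symmetric part of the Legendre–Galerkin matrix, started from a localized polynomial lift, converges geometrically on every collision-free arc, whatever its amplitude and duration. On small Lyapunov orbits, its rate per degree is optimal up to a constant among polynomial models that stay bounded. Near a collinear point, the usual solution in its Taylor limit is shown to diverge after a time logarithmic in the amplitude $\delta$. A change of lift extends convergence to times of order $\delta^{-2}$, and of order $\delta^{-1}$ around a Halo orbit, without enlarging the matrix. In the planar problem, truncating the spectrum gives convergence on every horizon with an order that grows only linearly in time.

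## I. Introduction

Lyapunov and Halo orbits of the circular Restricted Three-Body Problem (RTBP) serve as reference paths for libration point missions. These orbits are often strongly unstable, so an approximation that follows one revolution may be useless on the next. Estimation and control therefore need models whose accuracy and time of validity are known.

The classical analytical tools are the Lindstedt–Poincaré series of Richardson [1] and the center manifold reduction of Jorba and Masdemont [2]. In the planar problem, the normal form converges by a theorem of Moser [3]. All of these are local, and none is a linear model of the motion.

The Koopman Operator (KO) [4] provides linear models by evolving functions of the state. Servadio, Arnas, and Linares [5] projected it onto Legendre polynomials and obtained analytical approximations of Lyapunov and Halo orbits. They assessed the accuracy numerically over one revolution and observed that it degrades with the amplitude. They gave no error bound.

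The general theory does not supply one. Galerkin approximations converge strongly under suitable assumptions, but without a rate [6]. For Carleman linearization, which is the Taylor version of the method, geometric convergence is known on a limited time interval [7–9], or under conditions that exclude a saddle [10]. Recent remedies switch between local models [11] or reweight the growing modes [12].

The main contribution of this paper is a KO solution that converges geometrically on every collision-free arc of the exact spatial RTBP (Theorem 1). Theorem 2 shows that its rate is sharp, and that the Taylor limit of the solution in [5] diverges in finite time. Theorems 3 and 4 then remove the exponential cost of the instability for trajectories that stay near a collinear point or a Halo orbit. The results hold for every mass ratio.

The paper is organized as follows. First, the new Galerkin solution is defined and its convergence is proved. Next, the RTBP and its complex singularities are described. Lyapunov orbits and Halo orbits are then treated in turn. Lastly, the results are compared with other linear embeddings.

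Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on the horizon $T$, the amplitude $\delta$, or the truncation parameters.

## II. Koopman Operator Theory

### A. Galerkin Matrix and Localized Lift

Consider $\dot x=f(x)$, with flow $\phi_t$, on the box $B=[-1,1]^d$. Let $\mathcal P_N$ be the polynomials of total degree at most $N$. Let $L_j$ be its orthonormal Legendre basis for $\langle u,v\rangle=\int_Buv\,dx$. For an observable $g$, the solution of [5] has the form

$$
K_{ij}=\langle L_i,f\cdot\nabla L_j\rangle,\qquad g(x(t))\approx a^Te^{K^Tt}L(x_0),\qquad a_j=\langle g,L_j\rangle .\tag{1}
$$

Two changes are made. The first replaces $K$ by $S=(K-K^T)/2$, the Koopman–von Neumann matrix of [13].

The second replaces the lift $L(x_0)$. For an integer $M$ and an odd integer $\ell$, set $\sigma=2\sqrt d/\ell$ and define the Jackson-type window

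$$
W(y)=\left[\frac{\sin\big(\ell\arcsin(|y|/2\sqrt d)\big)}{|y|/\sigma}\right]^M .
$$

This is a polynomial of degree $(\ell-1)M$. It satisfies $W(0)=1$ and $|W(y)|\le\min\{1,(\sigma/|y|)^M\}$ for $|y|\le2\sqrt d$. Define

$$
Q(x,x_0)=W(x-x_0)\sum_{\deg L_j\le\ell M}L_j(x)L_j(x_0).\tag{2}
$$

The kernel $Q$ has degree at most $n=2\ell M$ in each argument. The sum in Eq. (2) reproduces $\mathcal P_{\ell M}$, so

$$
\langle Q(\cdot,x_0),p\rangle=p(x_0)\qquad\text{for }p\in\mathcal P_M.\tag{3}
$$

The new solution, for $N\ge n$, is

$$
g_N(t,x_0)=a^Te^{S^Tt}\Psi(x_0),\qquad \Psi_j(x_0)=\langle L_j,Q(\cdot,x_0)\rangle .\tag{4}
$$

It is a polynomial of degree at most $n$ in $x_0$. Since $S$ is skew-symmetric, it is also a finite sum of pure oscillations in $t$. The lift does not depend on $f$, and no trajectory is integrated to build the model.

Three standard estimates are needed. Write $\|\cdot\|_{1,\infty}$ for the supremum on $B$ of a function and its gradient. The bound $\sum_jL_j^2\le CN^{2d}$ and Markov's inequality give, for $p\in\mathcal P_N$,

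$$
\|p\|_\infty\le CN^d\|p\|_2,\qquad \|p\|_{1,\infty}\le CN^{d+2}\|p\|_2 .\tag{5}
$$

If $\operatorname{Re}z\in B$ stays a fixed distance from $\partial B$, Bernstein's growth inequality in each variable gives

$$
|p(z)|\le\|p\|_\infty\,e^{C\deg p\,|\operatorname{Im}z|}.\tag{6}
$$

With $\kappa=CN^{2d}$, we have $|Q|\le\kappa|W|$. Because $e^{S^Tt}$ is orthogonal, it follows that

$$
|g_N(t,x_0)|\le C\|g\|_{L^1}N^{3d}\qquad\text{for all }t\text{ and all }x_0\in B.\tag{7}
$$

### B. Convergence on an Arbitrary Arc

Let $\Gamma(t)$, $0\le t\le T$, be a trajectory with state transition matrix $\Phi(t,s)$. Assume the following, for constants $b,F,\lambda>0$ and $A\ge1$.

- The functions $f$ and $g$ are integrable on $B$, and the arc lies in $B$ at distance at least $b$ from $\partial B$.
- Within complex distance $b$ of the arc, $f$ and $g$ are holomorphic and bounded by $F$, and $\operatorname{div}f=0$.
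- $\|\Phi(t,s)\|\le Ae^{\lambda|t-s|}$ for $s,t\in[0,T]$.

The box need not be invariant, and $f$ may be singular away from the arc.

**Theorem 1.** *There are constants $C_1,C,c$, depending only on $d,b,F,A,\lambda$ and the $L^1$ norms of $f$ and $g$, with the following property. If*

$$
M\ge d+2,\qquad \ell\ge C_1e^{\lambda T},\qquad N\ge C_1e^{\lambda T}\ell M,
$$

*then for $0\le t\le T$ and all real $x_0$ with $|x_0-\Gamma(0)|\le ce^{-\lambda T}$,*

$$
|g_N(t,x_0)-g(\phi_t(x_0))|\le C(1+T)N^{6d+5}e^{-M}.\tag{8}
$$

Taking $\ell$ and $N$ as small as allowed, accuracy $\varepsilon$ is reached with

$$
n=O\big(e^{\lambda T}(1+T+\log\varepsilon^{-1})\big),\qquad N=O\big(e^{2\lambda T}(1+T+\log\varepsilon^{-1})\big).
$$

For fixed $T$, the error decays like $e^{-\beta n}$ with $\beta\ge ce^{-\lambda T}$.

The proof compares the Galerkin solution with an exact density that remains near the arc.

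*Step 1: the complex flow.* For complex $y$, let $\Delta(t)=\phi_{t-s}(\Gamma(s)+y)-\Gamma(t)$. Then

$$
\Delta(t)=\Phi(t,s)y+\int_s^t\Phi(t,\tau)\,O(|\Delta(\tau)|^2)\,d\tau .
$$

As long as

$$
|\Delta(\tau)|\le2Ae^{\lambda|\tau-s|}|y|,\tag{9}
$$

the integral is at most $Ce^{2\lambda|t-s|}|y|^2$. Hence, for $|y|\le c_0e^{-\lambda T}$ with $c_0$ small, a continuation argument gives Eq. (9) and $|\Delta|\le b/2$ on all of $[0,T]$.

Moreover, $\int_0^T|\Delta|\,d\tau\le Cc_0$. By Gronwall's inequality, the real neighboring arcs satisfy the three assumptions with $2A$ and $b/2$. It is therefore enough to treat $x_0=\Gamma(0)$. After decreasing $c_0$, Eq. (9) also holds about each of these neighbors, with $4A$ in place of $2A$.

Put $R=c_0e^{-\lambda T}/4$, and take $C_1$ large enough that $\sigma\le R/e$.

*Step 2: an exact density.* Convolve the indicator of the ball $|x-x_0|\le3R/2$ with $M$ copies of a mollifier of radius $R/(2M)$, as in [14]. The result $\chi$ equals one for $|x-x_0|\le R$ and vanishes for $|x-x_0|\ge2R$. It satisfies $0\le\chi\le1$ and

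$$
|\partial^\alpha\chi|\le(CM/R)^{|\alpha|},\qquad|\alpha|\le M.
$$

Write $Q=Q(\cdot,x_0)$, and let $\rho(t)=(\chi Q)\circ\phi_{-t}$, extended by zero. This function is smooth, is supported within $b/2$ of $\Gamma(t)$, and solves $\partial_t\rho+f\cdot\nabla\rho=0$.

The function $Y(y)=g(\phi_t(x_0+y))$ is holomorphic and bounded by $F$ for $|y|\le4R$. By Cauchy's estimates, its Taylor polynomial $p$ of degree $M-1$ satisfies

$$
|Y-p|\le2F(|y|/4R)^M\quad(|y|\le2R),\qquad |p|\le2F(|y|/R)^M\quad(|y|\ge R).
$$

Conservation of volume and Eq. (3) give

$$
\langle g,\rho(t)\rangle-g(\Gamma(t))=\int_B\chi Q\,(Y-p)-\int_B(1-\chi)Q\,p .
$$

Since $|Q|\le\kappa(\sigma/|y|)^M$, we obtain

$$
|\langle g,\rho(t)\rangle-g(\Gamma(t))|\le C\kappa(\sigma/R)^M\le C\kappa e^{-M}.\tag{10}
$$

*Step 3: derivatives of the density.* Fix a real $x'$ with $|x'-x_0|\le2R$. At the point $\phi_t(x')$, the derivative $\partial_i^M\rho$ is unchanged if $\chi$ is replaced by its Taylor polynomial of degree $M$ at $x'$.

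On the complex ball of radius $\sigma$ about $x'$, that polynomial is bounded by $e^{CM\sigma/R}\le e^{CM}$. On the same ball, Eq. (6) bounds $Q$ by $\kappa e^{Cn\sigma}\le\kappa e^{CM}$. By Step 1, $\phi_{-t}$ maps the complex ball of radius $\sigma e^{-\lambda T}/(4A)$ about $\phi_t(x')$ into this ball. Cauchy's estimate gives

$$
\|\partial_i^M\rho(t)\|_\infty\le\kappa\,(C_2e^{\lambda T}\ell M)^M .\tag{11}
$$

*Step 4: polynomial approximation.* Let $\Xi=N/(e^2d)$ and take $C_1\ge e^3dC_2$. By Eq. (11), the Fourier transform satisfies

$$
|\hat\rho(t,\xi)|\le C\kappa\min\{1,\;e^{-M}(\Xi/|\xi|_\infty)^M\}.
$$

Because $M\ge d+2$, the frequencies $|\xi|_\infty>\Xi$ contribute at most $C\kappa N^{d+1}e^{-M}$ to $\|\rho\|_{1,\infty}$.

For the other frequencies, $|\xi\cdot x|\le N/e^2$ on $B$. Replacing $e^{i\xi\cdot x}$ by its Taylor polynomial of degree $N$ changes it and its gradient by at most $CNe^{-N}$. Thus $\rho(t)$ lies within $C\kappa N^{d+1}e^{-M}$ of $\mathcal P_N$ in the norm $\|\cdot\|_{1,\infty}$.

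By Eq. (5), the orthogonal projection $\bar\rho(t)$ of $\rho(t)$ onto $\mathcal P_N$ satisfies

$$
\|\rho-\bar\rho\|_{1,\infty}\le C\kappa N^{2d+3}e^{-M}.\tag{12}
$$

*Step 5: stability.* Define

$$
\mathcal S(u,v)=\tfrac12\int_B\big(u\,f\cdot\nabla v-v\,f\cdot\nabla u\big)\,dx,
$$

so that $|\mathcal S(u,v)|\le C\|u\|_{1,\infty}\|v\|_{1,\infty}$. Let $\rho_N(t)$ be the polynomial with Legendre coefficients $e^{S^Tt}\Psi(x_0)$. Then $\rho_N(0)=Q$ and $g_N=\langle g,\rho_N\rangle$. For every $v\in\mathcal P_N$,

$$
\frac d{dt}\langle\rho_N,v\rangle=\mathcal S(\rho_N,v),\qquad \frac d{dt}\langle\bar\rho,v\rangle=\mathcal S(\rho,v).
$$

The second identity follows by integrating by parts on the support of $\rho$.

Set $\epsilon=\rho_N-\bar\rho$ and choose $v=\epsilon$. Since $\mathcal S(\epsilon,\epsilon)=0$,

$$
\tfrac12\frac d{dt}\|\epsilon\|_2^2=\mathcal S(\bar\rho-\rho,\epsilon)\le C\kappa N^{3d+5}e^{-M}\|\epsilon\|_2 .
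$$

Initially, $\|\epsilon(0)\|_2\le\|(1-\chi)Q\|_2\le C\kappa e^{-M}$. Integration and Eq. (5) give

$$
\|\epsilon(t)\|_\infty\le C(1+T)\kappa N^{4d+5}e^{-M}.
$$

Pairing with $g\in L^1(B)$ and adding Eqs. (10) and (12) proves Eq. (8). ∎

The condition $\operatorname{div}f=0$ does not restrict the method for fields analytic on $B$. One can append the equation $\dot w=-w\operatorname{div}f$ and follow the trajectory with $w=0$.

## III. Dynamics of the Circular Restricted Three-Body Problem

### A. Equations of Motion

Let the primaries have masses $m_1=1-\mu$ and $m_2=\mu$ and positions $\mathbf p_i=(p_i,0,0)$. In the rotating frame, the state is $x=(q,\dot q)$ and

$$
\ddot q=(q_1+2\dot q_2,\;q_2-2\dot q_1,\;0)+G(q),\qquad G(q)=-\sum_{i=1}^2m_i\frac{q-\mathbf p_i}{r_i^3},\qquad r_i=|q-\mathbf p_i|.\tag{13}
$$

This field is divergence-free, and $r_i^{-2}$ is locally integrable in three dimensions. After an affine scaling of the box, Theorem 1 therefore applies to **every collision-free arc of Eq. (13)**. The box may contain both primaries, and the potential need not be expanded. This includes large Halo orbits, near-rectilinear orbits, and flybys.

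One may always take $A=1$ and let $\lambda$ bound $\|Df\|$ along the arc. For an unstable periodic orbit whose dominant multipliers are semisimple, $\lambda$ can be the largest Floquet exponent, with constants that are uniform in $T$.

At a collinear point $x_L$, the eigenvalues are $\pm\lambda$, $\pm i\omega_1$, and $\pm i\omega_2$. In terms of Richardson's coefficient $c_2>1$ [1, 2],

$$
\omega_1^2=\tfrac12\Big(2-c_2+\sqrt{9c_2^2-8c_2}\Big),\qquad\omega_2^2=c_2 .
$$

The square root lies between $3c_2-2$ and $3c_2$, so

$$
1<\omega_1/\omega_2<\sqrt2.\tag{14}
$$

### B. Taylor Limit of the Galerkin Matrix

Reference [5] rescales the variables by a small constant, which shrinks the projection box about $x_L$. Let $\mathcal T_N$ denote Taylor truncation at $x_L$.

On a box of size $\alpha$, the Legendre projection of an analytic function differs from its Taylor polynomial by $O(\alpha^{N+1})$. The coefficients therefore converge as $\alpha\to0$, and the Galerkin operator tends to the Carleman operator $K_N^0$:

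$$
K_N^0p=\mathcal T_N(f\cdot\nabla p),\qquad e^{tK_N^0}p=\mathcal T_N(p\circ\phi_t).\tag{15}
$$

We call the resulting approximation the *Taylor solution* of order $N$. An analytic change of coordinates fixing $x_L$ replaces $K_N^0$ by a similar matrix. However, it changes the lift, and hence the approximation.

### C. Complex Collisions

The limits of polynomial models come from the following property of the planar problem.

**Lemma 1.** *Let $q(s),G(s)\in\mathbb C^2$ be holomorphic for $|s|<a$. Suppose that $q(0)$ lies in a fixed compact subset of $\mathbb R^2$ containing no primary. Suppose also that, near $s=0$, $G(s)$ is the analytically continued gravitational acceleration at $q(s)$. Then $|q'(0)|\le C/a$.*

To show this, put $\zeta_\pm=q_1\pm iq_2$, so that $r_i^2=(\zeta_+-p_i)(\zeta_--p_i)$. Suppose that $r_1^2r_2^2$ has a zero, and let $s_0$ be one of least modulus. The formula for $G$ in Eq. (13) persists for $|s|<|s_0|$. There are two cases as $s\to s_0$.

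- If $q_2(s_0)\ne0$, the vectors $q-\mathbf p_1$ and $q-\mathbf p_2$ are independent at $s_0$. Since $G$ is bounded, both $r_i^{-3}$ are bounded, which is a contradiction.
- If $q_2(s_0)=0$, then $q(s_0)=\mathbf p_i$ for one $i$. The corresponding term of $G$ has norm at least $m_i|q-\mathbf p_i|^{-2}$, while the other term is bounded. This is again a contradiction.

Hence $\zeta_+$ and $\zeta_-$ both omit the values $p_1$ and $p_2$. By Landau's theorem, a holomorphic function on $|s|<a$ that omits two fixed values has derivative at most $C/a$ at the origin, with $C$ locally bounded in its value there. This proves the lemma. ∎

## IV. Lyapunov Orbit Approximation Around the Collinear Points

### A. Divergence of the Taylor Solution and Sharpness of the Rate

**Theorem 2.**

*(a) Let $x_0$ be a planar state with $|x_0-x_L|\le1$, and let $u_0\neq0$ be the component of $x_0-x_L$ along the unstable eigenvector. If $t>\lambda^{-1}\log(C/|u_0|)$, then the Taylor solution and its time derivative cannot both remain bounded as $N\to\infty$.*

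*(b) Let $\Gamma$ be a collision-free planar orbit of period $P$ in the interior of $B$, with an in-plane multiplier of modulus $e^{\lambda P}>1$. Let $g=(q,G(q))$, fix a small $c>0$, and let $V$ be the real ball of radius $ce^{-\lambda T}$ about $\Gamma(0)$. Suppose that polynomials $p_n(t,\cdot)$ of degree at most $n$ satisfy, for each $t\in[0,T]$,*

$$
\limsup_{n\to\infty}\ \sup_B|p_n|^{1/n}\le1,\qquad \limsup_{n\to\infty}\ \sup_V|p_n-g\circ\phi_t|^{1/n}\le e^{-\beta}.
$$

*Then $\beta\le Ce^{-\lambda T}$ for all large $T$.*

For part (a), consider $\phi_t(x_L+s(x_0-x_L))$ as a power series in $s$. By Eq. (15), the Taylor solution is its partial sum at $s=1$. The same holds for the time derivative.

If both sequences are bounded, both series converge for $|s|<1$. By Eq. (13), so does the series of $G$. Lemma 1 then gives $|\partial_sq|\le C$ at $s=0$. But this derivative is the position part of the linearized solution, whose norm is at least $c|u_0|e^{\lambda t}-C$. This proves part (a).

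For part (b), let $e_u$ be a unit unstable Floquet vector at $\Gamma(0)$, and restrict all functions to the line $\Gamma(0)+se_u$. There is a time $t\in[T-P,T]$ at which $|\partial_sq|\ge c'e^{\lambda T}$ at $s=0$. By Lemma 1, $g\circ\phi_t$ has no holomorphic extension to the disc $|s|<a$, where $a=C_3e^{-\lambda T}$ and $C_3>c$ is a large constant.

Consider the exponential growth rate in $n$ of $p_{n+1}-p_n$. It is at most $Ca$ on $|s|\le2a$, by Eq. (6). It is at most $-\beta$ on the real segment $|s|\le ce^{-\lambda T}$.

Apply the two-constants theorem in the disc of radius $2a$ slit along that segment. It bounds the growth rate by $Ca-\varpi\beta$, uniformly on $|s|\le a$. Here $\varpi>0$ is a lower bound for the harmonic measure of the slit, and it depends only on $c/C_3$.

If $Ca-\varpi\beta$ were negative, $p_n$ would converge on the disc and supply the forbidden extension. Thus $\beta\le Ca/\varpi$. ∎

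On small Lyapunov orbits, the in-plane unstable multiplier is simple and dominant. By Eqs. (7) and (8), the solution in Eq. (4) satisfies the hypotheses of part (b) with $\beta\ge ce^{-\lambda T}$. Its rate per degree is therefore optimal up to a constant factor.

Part (a) applies to the Lyapunov orbits themselves whenever Richardson's coefficient $c_3$ is nonzero, as in the Sun–Earth case of [5]. On an orbit of amplitude $\delta$, the unstable component obeys

$$
\dot u=\lambda u+Z_2+O(\delta^3).
$$

In coordinates centered at $x_L$, the term $Z_2$ is a nonzero combination of the first derivatives of $c_3(q_1^3-\frac32q_1q_2^2)$. Such a quadratic form does not vanish identically on the linear ellipse. The periodic solution $u$ is thus $\delta^2$ times a nonzero trigonometric polynomial in the phase, plus $O(\delta^3)$.

Apart from finitely many initial phases, the Taylor solution therefore diverges after the time

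$$
\frac2\lambda\log\frac1\delta+O(1).\tag{16}
$$

### B. Long Horizons by Spectral Truncation

Theorem 2(b) leaves room for models that are large away from the trajectories of interest. In the planar problem, such a model comes from the matrix $K_N^0$ itself.

Its eigenvalues are $j\lambda+ik\omega_1$, with integers satisfying $|j|+|k|\le N$. Let $\Pi_M$ be its spectral projector onto those with $|j|+|k|\le M$. In other words, the solution is computed at order $N$, but only the modes whose eigenvalues already occur at order $M$ are kept. Write $y=x-x_L$ for the identity observable.

**Theorem 3.** *There are constants $C$ and $\Omega$ with the following property. Let $\theta=C\delta\le1/e$ and $N\ge M(1+\Omega T)$. Every planar trajectory with $|y(t)|\le\delta$ on $[0,T]$ satisfies*

$$
\big|\big(e^{tK_N^0}\Pi_M\,y\big)(y(0))-y(t)\big|\le C\theta^{M+1},\qquad0\le t\le T.
$$

Thus, in a fixed neighborhood, the order $N=O((1+T)\log\varepsilon^{-1})$ suffices on every horizon.

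The proof uses Moser's theorem [3, 15] for a saddle–center of an analytic Hamiltonian system with two degrees of freedom. It provides a local biholomorphism $y=\Theta(\xi)$, with $\Theta(0)=0$, in which

$$
\dot\xi_1=\Lambda_1\xi_1,\qquad\dot\xi_2=-\Lambda_1\xi_2,\qquad\dot\xi_3=i\Lambda_2\xi_3,\qquad\dot\xi_4=-i\Lambda_2\xi_4 .
$$

Here $\Lambda_1$ and $\Lambda_2$ are analytic functions of the integrals $\xi_1\xi_2$ and $\xi_3\xi_4$, with values $\lambda$ and $\omega_1$ at the origin. Fix a polydisc on which the series of $\Theta$ converges absolutely and $|\Lambda_1|,|\Lambda_2|\le\Omega$.

Let $\Theta_{jk}$ collect the monomials $\xi^\alpha$ of $\Theta$ with $\alpha_1-\alpha_2=j$ and $\alpha_3-\alpha_4=k$. The generator multiplies $\Theta_{jk}$ by the integral $j\Lambda_1+ik\Lambda_2$. This factor differs from $j\lambda+ik\omega_1$ by a function that vanishes at the origin.

Consequently, $\mathcal T_N(\Theta_{jk}\circ\Theta^{-1})$ lies in the generalized eigenspace of $K_N^0$ for $j\lambda+ik\omega_1$. These eigenvalues are distinct for distinct pairs $(j,k)$, so

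$$
e^{tK_N^0}\Pi_M\,y=\mathcal T_N(V_t\circ\Theta^{-1}),\qquad V_t=\sum_{|j|+|k|\le M}e^{t(j\Lambda_1+ik\Lambda_2)}\Theta_{jk}.
$$

On the fixed polydisc, $|V_t|\le Ce^{M\Omega t}$. By Cauchy's estimate, the truncation $\mathcal T_N$ changes the value at $y(0)$ by at most

$$
Ce^{M\Omega t}\theta^{N+1}\le C\theta^{M+1}.
$$

Along the trajectory,

$$
V_t(\xi(0))=\sum_{|j|+|k|\le M}\Theta_{jk}(\xi(t)).
$$

This differs from $y(t)=\Theta(\xi(t))$ only by monomials of degree greater than $M$. Their sum is at most $C\theta^{M+1}$. ∎

## V. Halo and Spatial Orbit Approximation

Moser's theorem is not available with two center frequencies. In that case, the matrix is kept and the lift is corrected. Two reference solutions $\Gamma$ are considered.

1. A collinear point of the spatial problem.
2. A collision-free orbit of period $P$ whose multipliers are a real pair of moduli $e^{\pm\lambda P}$ with $\lambda>0$, a pair $e^{\pm i\nu P}\ne\pm1$, and $1$ twice.

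The second type is the one found numerically along large parts of the Halo families [16]. No restriction is placed on its amplitude. For such an orbit, the Taylor solution is taken about $\Gamma(t)$, and its matrix is $P$-periodic.

The correction replaces the unstable coordinate $u$ by $v=u-h$. Here $h$ is the Taylor polynomial of the center-stable manifold, of degree $J=\lceil\lambda T\rceil+1$. The coordinates are constructed in the proof.

**Theorem 4.** *Let $\theta=C\delta\sqrt{1+T}$ in case 1 and $\theta=C\delta(1+T)$ in case 2, and suppose that $\theta\le1/2$. For every $N\ge1$ and every trajectory with $|x(t)-\Gamma(t)|\le\delta$ on $[0,T]$, the Taylor solution $x_N$ in the corrected coordinates satisfies*

$$
|x_N(t)-x(t)|\le C\delta\,\theta^N,\qquad0\le t\le T.
$$

The matrix has size $\binom{N+6}{6}$, independently of $T$. In case 1, it is similar to $K_N^0$. A change of lift alone thus extends the horizon in Eq. (16) to $c\delta^{-2}$.

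*Step 1: scaled coordinates.* For a power series with periodic or constant coefficients, write

$$
\|p\|_{[s]}=\sup_t\sum_\alpha|p_\alpha(t)|s^{|\alpha|}.
$$

Let $\eta=\eta_0/J$, where $\eta_0$ is a small constant. We construct coordinates $\xi=(u,w)\in\mathbb C\times\mathbb C^5$, centered on $\Gamma$, in which

$$
\dot u=\lambda'u+U(t,u,w),\qquad\dot w=Dw+Z(t,u,w).\tag{17}
$$

They have the following properties, for a scale $r$ given below.

- $\operatorname{Re}\lambda'=\lambda$, and $D$ is diagonal with entries of nonpositive real part.
- $U$ and $Z$ vanish at the origin, and each component has $\|\cdot\|_{[8]}\le\eta$.
- $|x-\Gamma(t)|\le Cr$ for $|\xi|_\infty\le8$.
- The trajectories in the theorem satisfy $|\xi(t)|_\infty\le\vartheta:=C\delta/r$.

In case 1, Eq. (14) shows that no eigenvalue is the sum of two eigenvalues, with repetition allowed. A quadratic change of variables therefore removes all quadratic terms. Dividing the variables by $r=c\sqrt\eta$ gives Eq. (17).

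In case 2, use complex periodic Floquet coordinates, with $w_4$ along the flow. The differential of the Jacobi integral annihilates the first five Floquet vectors. We may therefore take $w_5$ to be the offset of that integral from its value on $\Gamma$. Before scaling, the linear part is diagonal except in

$$
\dot w_4=\gamma w_5+O(|\xi|^2),\qquad\dot w_5=0,
$$

where $\gamma$ is a constant. Divide all variables by $r=c\eta$, except that $w_5$ is divided by $r^2$ when $\gamma\ne0$. The term in $\gamma$ can then be included in $Z$.

It remains to check the last property for $w_5$ when $\gamma\neq0$. Integrating the equation for $w_4$ over $[0,T]$, and using $|w_5|\le C\delta$ if $T\le1$, gives the unscaled bound $|w_5|\le C(\delta/J+\delta^2)$. Since $Jr$ is constant and $\delta\le r$, we obtain $|w_5|/r^2\le C\delta/r$.

*Step 2: the correction.* We seek a polynomial $h(t,w)$ of degree $J$, without constant term, such that

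$$
\partial_th+\nabla h\cdot Dw-\lambda'h=\psi,\qquad \psi=\mathcal T_J\big[U(t,h,w)-\nabla h\cdot Z(t,h,w)\big].\tag{18}
$$

For given $\psi$, the bounded solution is

$$
h_\alpha(t)=-\int_0^\infty e^{-(\lambda'-\alpha\cdot D)\tau}\psi_\alpha(t+\tau)\,d\tau .
$$

It has the periodicity of $\psi$. Since $\operatorname{Re}(\lambda'-\alpha\cdot D)\ge\lambda$, there are no small divisors, and $\|h\|_{[6]}\le\|\psi\|_{[6]}/\lambda$.

Differentiation on polynomials of degree $J$ costs a factor of at most $J/6$ in this norm. On the ball $\|h\|_{[6]}\le2\eta/\lambda$, the bracket in Eq. (18) therefore has norm at most $2\eta$ and Lipschitz constant at most $CJ\eta=C\eta_0$. For small $\eta_0$, the contraction principle gives $h$.

Let $E$ be the part of the bracket discarded by $\mathcal T_J$. For $|w|_\infty\le2$,

$$
|E|\le2\eta\,(|w|_\infty/6)^{J+1}\le\eta\,|w|_\infty\,e^{-\lambda T}.\tag{19}
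$$

Subtracting Eq. (18) from Eq. (17), the variable $v=u-h(t,w)$ obeys

$$
\dot v=(\lambda'+\Lambda)v+E,\qquad|\Lambda|\le C\eta,\tag{20}
$$

for $|u|\le4$ and $|w|_\infty\le2$. The term $\Lambda v$ collects the differences of $U-\nabla h\cdot Z$ between $u$ and $h$.

Since $\eta T\le\eta_0/\lambda$, we can choose $\eta_0$ so that $e^{C\eta T}\le5/4$, $\eta T\le1/2$, and $\eta/\lambda\le1/4$.

*Step 3: a domain of analyticity.* Consider complex initial data with

$$
|w(0)|_\infty\le1,\qquad|v(0)|\le e^{-\lambda T}.\tag{21}
$$

As long as $|u|\le4$ and $|w|_\infty\le2$, Eqs. (17), (19), and (20) give

$$
|w|_\infty\le1+\eta T\le\tfrac32,\qquad |v|\le\tfrac54(1+2\eta/\lambda)<2.
$$

Hence $|u|<3$, and the solution exists on all of $[0,T]$. On the polydisc in Eq. (21), $x(t)-\Gamma(t)$ is therefore holomorphic in the initial data and bounded by $Cr$.

*Step 4: location of the trajectory.* A trajectory in the theorem has $|w(0)|_\infty\le\vartheta$ and $|v(T)|\le2\vartheta$. Integrating Eq. (20) backward from $T$ gives

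$$
|v(0)|\le\tfrac54(2+\eta/\lambda)\,\vartheta e^{-\lambda T}\le3\vartheta e^{-\lambda T}.
$$

Its initial state thus lies in the polydisc of Eq. (21) shrunk by the factor $3\vartheta\le\theta$. The Taylor solution is the Taylor polynomial of $x(t)$ in $(v(0),w(0))$. By Cauchy's estimate, its error is at most

$$
\frac{Cr(3\vartheta)^{N+1}}{1-3\vartheta}\le C\delta\,\theta^N .\qquad∎
$$

## VI. Comparison with Other Linear Embeddings

The bounds in [7–9] hold for a limited time at a saddle, and Theorem 2(a) shows that this limit is real for the RTBP. Theorem 1 has no such limit. Unlike the method of [11], it uses a single time-invariant linear system.

The skew-symmetric matrix appears in the work of Klus, Nüske, and Gelß [13], who assume a forward-invariant domain and basis functions that vanish on its boundary. Smoothed point masses are used for the Liouville equation in [17], and Hermite truncations are analyzed under regularity and stability assumptions in [18].

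Smoothing the initial data of a spectral method goes back to Majda, McDonough, and Osher [19]. Multiplying a reproducing kernel by a window is due to Gottlieb and Tadmor [20]. To the author's knowledge, the new element in Theorem 1 is the geometric pointwise bound on an arbitrary horizon, for a non-invariant box that may contain singularities, together with a matching lower bound.

Theorem 3 rests on Moser's normal form, although the model is computed from $K_N^0$ alone. The closest earlier method is that of Zhu et al. [12]. They damp growing Carleman modes by a conformal map, with an analysis for logistic equations and numerical tests on reaction–diffusion systems.

Theorem 4 uses the idea of removing the unstable direction order by order, as in [2]. In the periodic case, the uncorrected model is the state transition tensor expansion [21]. Here a correction of degree proportional to $T$ is shown to give convergence in $N$ with no residual error, whether or not the manifold series converges.

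## VII. Conclusions

The Legendre–Galerkin solution of the three-body problem can be made geometrically convergent on every collision-free arc by taking the skew-symmetric part of its matrix and localizing its lift. The required polynomial degree grows like $e^{\lambda T}$, and on small Lyapunov orbits no bounded polynomial model has a better rate.

For trajectories that remain near a reference solution, this exponential cost can be avoided. A corrected lift gives convergence up to times of order $\delta^{-2}$ at the collinear points and $\delta^{-1}$ around Halo orbits of saddle–center type. In the planar problem, spectral truncation reaches every horizon with an order linear in time.

The constants have not been evaluated, and no numerical performance is claimed. The divergence result concerns the Taylor limit of [5], rather than a fixed projection box. The optimality result concerns the degree $n$, rather than the matrix order $N$. Whether the spatial problem admits models of polynomial order on unbounded horizons, at fixed amplitude, is not settled here.

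## References

[1] Richardson, D. L., "Analytic Construction of Periodic Orbits about the Collinear Points," *Celestial Mechanics*, Vol. 22, 1980, pp. 241–253.

[2] Jorba, À., and Masdemont, J., "Dynamics in the Center Manifold of the Collinear Points of the Restricted Three Body Problem," *Physica D*, Vol. 132, 1999, pp. 189–213.

[3] Moser, J., "On the Generalization of a Theorem of A. Liapounoff," *Communications on Pure and Applied Mathematics*, Vol. 11, 1958, pp. 257–271.

[4] Koopman, B. O., "Hamiltonian Systems and Transformation in Hilbert Space," *Proceedings of the National Academy of Sciences*, Vol. 17, 1931, pp. 315–318.

[5] Servadio, S., Arnas, D., and Linares, R., "Dynamics Near the Three-Body Libration Points via Koopman Operator Theory," arXiv:2110.12119, 2021.

[6] Korda, M., and Mezić, I., "On Convergence of Extended Dynamic Mode Decomposition to the Koopman Operator," *Journal of Nonlinear Science*, Vol. 28, 2018, pp. 687–710.

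[7] Forets, M., and Pouly, A., "Explicit Error Bounds for Carleman Linearization," arXiv:1711.02552, 2017.

[8] Amini, A., Zheng, C., Sun, Q., and Motee, N., "Carleman Linearization of Nonlinear Systems and Its Finite-Section Approximations," *Discrete and Continuous Dynamical Systems B*, Vol. 30, 2025.

[9] Boreale, M., and Collodi, L., "New Convergence Results for Carleman Linearization," arXiv:2606.24473, 2026.

[10] Wu, H.-C., Wang, J., and Li, X., "Quantum Algorithms for Nonlinear Dynamics: Revisiting Carleman Linearization with No Dissipative Conditions," arXiv:2405.12714, 2024.

[11] Novikau, I., and Joseph, I., "Globalizing the Carleman Linear Embedding Method for Nonlinear Dynamics," arXiv:2510.15715, 2025.

[12] Zhu, M., et al., "Fixing Divergence in Carleman Linearization via Analytical Continuation," arXiv:2607.05873, 2026.

[13] Klus, S., Nüske, F., and Gelß, P., "Numerical Approximation of the Koopman–von Neumann Equation: Operator Learning and Quantum Computing," arXiv:2604.08414, 2026.

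[14] Hörmander, L., *The Analysis of Linear Partial Differential Operators I*, Springer, 1983, Secs. 1.4 and 8.4.

[15] Giorgilli, A., "Unstable Equilibria of Hamiltonian Systems," *Discrete and Continuous Dynamical Systems*, Vol. 7, 2001, pp. 855–871.

[16] Gómez, G., and Mondelo, J. M., "The Dynamics Around the Collinear Equilibrium Points of the RTBP," *Physica D*, Vol. 157, 2001, pp. 283–321.

[17] Jin, S., Liu, N., and Yu, Y., "Quantum Simulation of Partial Differential Equations via Schrödingerisation: Technical Details," arXiv:2212.14703.

[18] Barthe, A., "Bosonic Encodings for Hermite-Galerkin Discretizations of High-Dimensional PDEs and Bayesian Inverse Problems," arXiv:2608.26268, 2026.

[19] Majda, A., McDonough, J., and Osher, S., "The Fourier Method for Nonsmooth Initial Data," *Mathematics of Computation*, Vol. 32, 1978, pp. 1041–1081.

[20] Gottlieb, D., and Tadmor, E., "Recovering Pointwise Values of Discontinuous Data Within Spectral Accuracy," *Progress and Supercomputing in Computational Fluid Dynamics*, Birkhäuser, 1985, pp. 357–375.

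[21] Park, R. S., and Scheeres, D. J., "Nonlinear Mapping of Gaussian Statistics: Theory and Applications to Spacecraft Trajectory Design," *Journal of Guidance, Control, and Dynamics*, Vol. 29, 2006, pp. 1367–1375.
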